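# A short proof of Plymen's theorem on the reduced C\*-algebra of p-adic GL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plymen proved that each Bernstein block of $C_r^*(GL_n(F))$ is strongly Morita equivalent to the algebra of continuous functions on an extended quotient of a compact torus. We write down a single projection that has rank one in every irreducible tempered representation. The theorem then follows from the classification of these representations and the commutative Stone–Weierstrass theorem. The proof uses neither the Plancherel theorem nor intertwining operators, and it gives an explicit equivalence bimodule.

## 1. Introduction

### The theorem

Let $F$ be a nonarchimedean local field of any characteristic, with ring of integers $\mathfrak o$ and maximal ideal $\mathfrak p$. Put $G=GL_n(F)$, $K=GL_n(\mathfrak o)$ and $A=C_r^*(G)$.

A point $s$ of the Bernstein spectrum of $G$ is given by irreducible unitary supercuspidal representations $\sigma_i$ of $GL_{m_i}(F)$ and *exponents* $e_i\ge1$, for $1\le i\le r$. Here $\sum e_im_i=n$, and no two of the $\sigma_i$ are unramified twists of each other. Let $\mathcal H(s)\subset C_c^\infty(G)$ be the corresponding Bernstein ideal [Be2]. It acts nontrivially on an irreducible smooth representation exactly when the cuspidal support consists of $e_i$ unramified twists of each $\sigma_i$. The *block* $A(s)$ is the closure of $\mathcal H(s)$ in $A$.

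Put $d=\sum e_i$, and let $W=S_{e_1}\times\dots\times S_{e_r}$ permute the coordinates of $\mathbb T^d$. The *extended quotient* is the compact Hausdorff space
$$X_s=\{(w,z)\in W\times\mathbb T^d: wz=z\}/W,\qquad \gamma\cdot(w,z)=(\gamma w\gamma^{-1},\gamma z).$$
The main theorem of [P3], Theorem 5.1, says that $A(s)$ is strongly Morita equivalent to $C(X_s)$.

Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p$ but not on $\mathfrak o$. For a square matrix $g$, put
$$\theta(g)=\psi\Big(\sum_i g_{i,i+1}\Big).$$
Let $J\subset K$ be the compact group of matrices that are upper unitriangular modulo $\mathfrak p$ and have last row $(0,\dots,0,1)$. Then $\theta$ is a character of $J$. With $\lambda$ the left regular representation and $dj$ the Haar probability measure on $J$, define the projection
$$p=\int_J\overline{\theta(j)}\,\lambda(j)\,dj .$$
Left and right multiplication by $p$ preserve $\lambda(C_c^\infty(G))$. So $p$ is a multiplier of $A$, and hence of every closed ideal of $A$.

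**Theorem.** *For every $s$,*
$$pA(s)p\cong C(X_s)\qquad\text{and}\qquad \overline{\operatorname{span}}\,A(s)pA(s)=A(s).$$
*Consequently $A(s)$ is strongly Morita equivalent to $C(X_s)$, with equivalence bimodule $A(s)p$.*

### Previous proofs

The proof in [P3] rests on two earlier results. One is Plymen's isomorphism of $A$ with an algebra of compact-operator-valued functions on the tempered dual [P1]. The other is the description of the dual through Langlands parameters, due to Brodzki and Plymen [BP]. Aubert and Plymen [AP, §5] describe the parametrization directly, with generalized Steinberg representations.

The shortest complete route I know combines that parametrization with the method of Plymen [P2] and Plymen–Leung [PL]. The method was extended by Afgoustidis–Aubert [AA] and, in 2026, by Clare–Crisp [CC]. It has three stages:

1. Continue the standard intertwining operators analytically and normalize them. This gives an action of a finite group $\Gamma$ on $C(T,\mathcal K)$, where $T$ is a torus of inducing data and $\mathcal K$ denotes the compact operators.
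2. Use Harish-Chandra's Plancherel theory to identify $A$ with a direct sum of fixed-point algebras $C(T,\mathcal K)^\Gamma$.
3. Prove a Morita equivalence theorem for these fixed-point algebras, keeping track of the cocycle of the intertwining operators.

That method applies to general reductive groups. The argument below is specific to $GL_n$.

### What is new

The new point is that the one projection $p$, independent of $s$, replaces all three stages. Its rank is computed by Fourier analysis on finite abelian groups (§3). After that only scalar-valued functions occur (§4), so we never have to choose equivalences between induced representations. The topology of the tempered dual and the isomorphism of [P1] become corollaries (§5).

Using a rank-one projection to obtain a Morita equivalence is a classical idea from the theory of continuous-trace algebras [Di, Ch. 10], [RW]. The induction in §3 follows the mirabolic method of Gelfand–Kazhdan and Bernstein–Zelevinsky [GK, BZ]. Closely related eigenvectors occur in the explicit Whittaker functions for supercuspidal representations of Bushnell–Henniart and Paskunas–Stevens [BH, PS]. I claim no priority for the lemma of §3 in isolation.

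## 2. The classical input

Write $\times$ for normalized parabolic induction, and put $\nu=|\det|$. For an irreducible unitary supercuspidal representation $\rho$ and $\ell\ge1$, let $\mathrm{St}(\rho,\ell)$ be the unique irreducible quotient of
$$\nu^{(1-\ell)/2}\rho\times\nu^{(3-\ell)/2}\rho\times\dots\times\nu^{(\ell-1)/2}\rho .$$
It is unitary, and its formation commutes with twisting by unitary characters.

If $\theta$ is a character of a matrix group $H$ acting on $V$, write
$$V^{H,\theta}=\{v:hv=\theta(h)v\text{ for all }h\in H\},\qquad V_{H,\theta}=V/\operatorname{span}\{hv-\theta(h)v\}.$$
Let $U_n\subset G$ be the upper unitriangular group. We use three standard facts.

**(F1)** Taking smooth vectors identifies the equivalence classes of irreducible representations of $A$ with those of irreducible tempered smooth representations of $G$ [Be1, CHH].

**(F2)** The map
$$\{(\rho_1,\ell_1),\dots,(\rho_k,\ell_k)\}\longmapsto \mathrm{St}(\rho_1,\ell_1)\times\dots\times\mathrm{St}(\rho_k,\ell_k)$$
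is a bijection from finite multisets of such pairs onto the classes of irreducible tempered representations of general linear groups over $F$ [Ja], [Ze, Theorems 9.3 and 9.7].

**(F3)** Every irreducible tempered smooth representation $V$ of $G$ has a unique Whittaker model, that is, $\dim V_{U_n,\theta}=1$ [GK], [Ze, Theorem 9.7].

The earlier proofs also use (F1) and (F2), and (F3) belongs to the same theory as (F2). These facts describe the dual only as a set. They say nothing about its topology, or about the Dixmier–Douady obstruction to a Morita equivalence.

## 3. The projection has rank one

For $m\ge1$, let $P_m\subset GL_m(F)$ be the group of matrices with last row $(0,\dots,0,1)$. Let $I_m\subset GL_m(\mathfrak o)$ be the group of matrices that are upper unitriangular modulo $\mathfrak p$. Put $J_m=I_m\cap P_m$, so that $J=J_n$. The function $\theta$ is a character of both $I_m$ and $U_m$.

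**Lemma.** *For every smooth representation $V$ of $P_n$, the natural map $V^{J_n,\theta}\to V_{U_n,\theta}$ is bijective.*

*Proof.* For $n=1$ the groups $P_1$, $J_1$ and $U_1$ are trivial. Let $n=m+1\ge2$, and embed $GL_m(F)$ in the upper left corner. For a column vector $x\in F^m$, put $u(x)=\begin{pmatrix}1_m&x\\0&1\end{pmatrix}$. Let $N=u(F^m)$, and let $N_k=u(\mathfrak p^{-k}\mathfrak o^m)$ for $k\ge0$. Then
$$U_n=U_m\ltimes N,\qquad J_n=I_m\ltimes N_0 .$$

Put $\overline V=V_{N,\theta}$. This is a smooth representation of $P_m$, and $\overline V_{U_m,\theta}=V_{U_n,\theta}$. By induction, it suffices to prove that the map
$$V^{J_n,\theta}\to\overline V^{\,J_m,\theta},\qquad v\mapsto\bar v,\tag{1}$$
is bijective.

Let $E_k$ be the projection of $V$ onto $V^{N_k,\theta}$ given by averaging against $\bar\theta$. Note that $\overline{E_kv}=\bar v$ for all $v$. Let $\epsilon$ be the row vector $(0,\dots,0,1)\in F^m$, and put
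$$L_k=\{g\in I_m:\epsilon g\equiv\epsilon \bmod \mathfrak p^{k+1}\}.$$
We claim that
$$E_k:V^{J_n,\theta}\to(E_kV)^{L_k,\theta}\quad\text{is bijective.}\tag{2}$$

The characters of $N_k$ that agree with $\theta$ on $N_0$ are $u(x)\mapsto\psi(\xi x)$, where $\xi\equiv\epsilon \bmod\mathfrak p$ is a row vector taken modulo $\mathfrak p^{k+1}$. Since $N_k/N_0$ is a finite abelian group, $E_0V$ is the direct sum of the corresponding eigenspaces $V_\xi$. On this sum, $E_k$ is the projection onto $V_\epsilon=E_kV$.

For $g\in I_m$ we have $gV_\xi=V_{\xi g^{-1}}$. Every $\xi$ is the last row of an element of $I_m$, so $I_m$ permutes the indices transitively, and the stabilizer of $\epsilon$ is $L_k$. Since $V^{J_n,\theta}=(E_0V)^{I_m,\theta}$, the map (2) has the inverse
$$v\mapsto\sum_{g\in I_m/L_k}\overline{\theta(g)}\,gv .$$
This proves the claim.

*The map (1) is injective.* Suppose $v\in V^{J_n,\theta}$ and $\bar v=0$. Then $v$ is a finite sum of vectors $u_iv_i-\theta(u_i)v_i$ with $u_i\in N$. Choose $k$ with all $u_i\in N_k$. Then $E_kv=0$, so $v=0$ by (2).

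*The map (1) is surjective.* By averaging over $J_m$, any element of the target lifts to some $v\in V^{J_m,\theta}$. Choose $k$ so that $v$ is fixed by every $h\in GL_m(\mathfrak o)$ with $h\equiv1\bmod\mathfrak p^{k+1}$. Each $g\in L_k$ equals $jh$ for such an $h$, where $j\in J_m$ is $g$ with its last row replaced by $\epsilon$. Thus $v\in V^{L_k,\theta}$.

The group $L_k$ normalizes $N_k$ and fixes $\theta|_{N_k}$, so it commutes with $E_k$. Hence $E_kv\in(E_kV)^{L_k,\theta}$. By (2), $E_kv=E_kv'$ for some $v'\in V^{J_n,\theta}$, and then $\overline{v'}=\bar v$. ∎

**Corollary.** *For every irreducible representation $\pi$ of $A$, the projection $\pi(p)$ has rank one.*

*Proof.* It maps the dense space $V$ of smooth vectors onto $V^{J,\theta}$. This is a line, by the Lemma, (F1) and (F3). ∎

## 4. Proof of the Theorem

Write $B=A(s)$ and $X=X_s$.

### Step 1. The irreducible representations of $B$ are indexed by the set $X$

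This is the parametrization in [AP, §5]. For $\zeta\in\mathbb C^\times$, put $\chi_\zeta(g)=\zeta^{\operatorname{val}\det g}$. Central characters show that $\chi_\zeta\sigma_i$ is unitary only when $|\zeta|=1$. They also show that the group $\{\zeta:\chi_\zeta\sigma_i\cong\sigma_i\}$ is finite, say of order $t_i$. So the unitary unramified twists of $\sigma_i$ are listed without repetition by
$$\sigma_i(z)=\chi_\zeta\sigma_i,\qquad z=\zeta^{t_i}\in\mathbb T .$$

Let $w\in W$ and $z\in\mathbb T^d$ satisfy $wz=z$. Each cycle $c$ of $w$, including each cycle of length one, determines a triple $(i_c,\ell_c,z_c)$. Here $i_c$ indexes the factor of $W$ containing $c$, $\ell_c$ is the length of $c$, and $z_c$ is the common value of the coordinates of $z$ along $c$.

Two pairs $(w,z)$ lie in the same $W$-orbit exactly when they give the same multiset of triples. The multisets that occur are those with $\sum_{i_c=i}\ell_c=e_i$ for every $i$. Hence, by (F2),
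$$x=[w,z]\longmapsto\pi_x=\mathop{\times}_c\ \mathrm{St}(\sigma_{i_c}(z_c),\ell_c)$$
is a bijection from $X$ onto the irreducible tempered representations with cuspidal support in $s$.

By (F1), their unitary completions are the irreducible representations of $A$ that do not vanish on the ideal $B$. Restriction identifies them with the irreducible representations of $B$ [Di, 3.2.1].

By the Corollary, the range of $\pi_x(p)$ is spanned by a unit vector $v_x$. For $a\in A$, define
$$\hat a(x)=\langle\pi_x(a)v_x,v_x\rangle .$$
This equals $\operatorname{tr}\pi_x(pap)$, so it does not depend on the choice of $v_x$ or of a model for $\pi_x$.

### Step 2. The function $\hat a$ is continuous on $X$

Since $|\hat a(x)|\le\|a\|$, we may assume that $a=\lambda(f)$ with $f\in C_c^\infty(G)$.

Fix $w\in W$, with $k$ cycles. For $\zeta=(\zeta_c)\in\mathbb T^k$, let $x(\zeta)=[w,z]$, where $z_c=\zeta_c^{t_{i_c}}$. As $w$ varies, these maps give a continuous surjection from a finite disjoint union of compact tori onto the Hausdorff space $X$. Such a surjection is a quotient map. So it suffices to show that $\hat a(x(\zeta))$ is continuous in $\zeta$.

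The representation $\pi_{x(\zeta)}$ is induced from $\bigotimes_c\chi_{\zeta_c}\mathrm{St}(\sigma_{i_c},\ell_c)$, along a block upper triangular parabolic subgroup $Q$. Realize it by right translation on vector-valued functions on $G$, with inner product given by integration over $K$.

For $g=q\kappa\in QK=G$, let $h(g)\in\mathbb Z^k$ list the valuations of the determinants of the diagonal blocks of $q$. The function $h$ is well defined, right $K$-invariant and zero on $K$. Multiplication by $\zeta^h=\prod_c\zeta_c^{h_c}$ is therefore a $K$-equivariant unitary from the space of $\pi_{x(1)}$ to that of $\pi_{x(\zeta)}$.

Put $v=v_{x(1)}$. Since $J\subset K$, we may take $v_{x(\zeta)}=\zeta^hv$. Then
$$\hat a(x(\zeta))=\int_G\int_K f(g)\,\zeta^{h(\kappa g)}\,\langle v(\kappa g),v(\kappa)\rangle\,d\kappa\,dg .$$
The function $h$ takes finitely many values on the compact set $K\cdot\operatorname{supp}f$. So this integral is a Laurent polynomial in $\zeta$, and in particular it is continuous.

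### Step 3. The map $b\mapsto\hat b$ is an isomorphism $pBp\to C(X)$

For $b\in pBp$ we have $\pi_x(b)=\hat b(x)\pi_x(p)$. Hence the map is a \*-homomorphism. It is isometric, because $\|b\|=\sup_x\|\pi_x(b)\|$ by Step 1.

The functional $b\mapsto\hat b(x)$ is a state of $B$ whose GNS representation is $\pi_x$. These states are therefore nonzero and pairwise distinct. Since $\widehat{pbp}=\hat b$, the same is true of their restrictions to $pBp$.

Thus the image of $pBp$ is a closed \*-subalgebra of $C(X)$ that separates points and vanishes at no point. By the Stone–Weierstrass theorem, it is all of $C(X)$.

### Step 4. The projection is full

No irreducible representation of $B$ vanishes on the closed ideal $\overline{\operatorname{span}}\,BpB$, because $\pi_x(p)\ne0$ for every $x$. So this ideal is $B$.

The $B$–$pBp$ bimodule $Bp$ carries the inner products
$${}_B\langle\xi,\eta\rangle=\xi\eta^*,\qquad\langle\xi,\eta\rangle_{pBp}=\xi^*\eta .$$
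Their values span dense subspaces of $B$ and $pBp$ respectively. Hence $Bp$ is an equivalence bimodule. ∎

## 5. Consequences

The proof of the Theorem is complete. This section recovers the related structural statements of [P3]. Put $E=A(s)p$. It is a Hilbert $C(X_s)$-module with $\mathcal K(E)=A(s)$. The map $\xi\mapsto\pi_x(\xi)v_x$ identifies its fibre at $x$ with the Hilbert space of $\pi_x$.

**The dual and the minimal decomposition.** The Morita equivalence makes $x\mapsto\pi_x$ a homeomorphism from $X_s$ onto the spectrum of $A(s)$ [RW, §3.3]. The components of $X_s$ correspond to cycle types in $W$. If there are $n_{i\ell}$ cycles of length $\ell$ in the factor $S_{e_i}$, the component is
$$\prod_{i,\ell}\mathrm{Sym}^{n_{i\ell}}\,\mathbb T.\tag{3}$$
So $A(s)$ is a finite direct sum of ideals whose spectra are these compact connected orbifolds.

**The isomorphism of [P1].** For $n\ge2$, the $\pi_x$ are generic and hence infinite-dimensional. By a theorem of Dixmier and Douady, a separable continuous field of infinite-dimensional Hilbert spaces over a finite-dimensional compact metrizable space is trivial [Di, 10.8.7]. Applying this to $E$ gives $A(s)\cong C(X_s,\mathcal K)$.

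**The Iwahori and spherical algebras.** Let $e\in A(s)$ be a projection. Then $\mathcal K(eE)=eAe$ is unital, so $eE$ is finitely generated and projective. By the Serre–Swan theorem, $eAe$ is the algebra of continuous sections of $\operatorname{End}S$, for a Hermitian vector bundle $S$ with fibres $\operatorname{im}\pi_x(e)$.

The idempotent of an Iwahori subgroup lies in the unramified principal series block [Bo]. Taking it for $e$ gives [P3, Theorem 3.5]. For the idempotent of $K$, the fibres are lines over the component $w=1$. They vanish elsewhere, because the Steinberg representation of $GL_\ell$ has no spherical vector when $\ell\ge2$. This gives $C_r^*(G/\!/K)\cong C(\mathbb T^n/S_n)$, which is [P3, Theorem 4.1].

**The converse.** The introduction of [P3] also asserts, without proof, that the Morita class of $A(s)$ determines the exponents. Here is a proof.

**Proposition.** *Two blocks are strongly Morita equivalent if and only if they have the same multiset of exponents.*

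*Proof.* By the Theorem, we need only recover the exponents from the space $X_s$. For a partition $\alpha$, let $l(\alpha)$ be its number of parts and $\delta(\alpha)$ its number of distinct parts.

For $m\ge1$, the space $\mathrm{Sym}^m\mathbb T$ has dimension $m$. Its first Betti number is $b_1=\dim(\mathbb Q^m)^{S_m}=1$. By (3), $d=\dim X_s$, and summing over the components $Y$ of $X_s$ gives the topological invariant
$$\sum_Yu^{d-\dim Y}y^{b_1(Y)}=\prod_{i=1}^r\Phi_{e_i},\qquad \Phi_e=\sum_{\alpha\vdash e}u^{e-l(\alpha)}y^{\delta(\alpha)}.$$
At $u=0$ this equals $y^r$, so it determines $r$.

Subtracting $1$ from every part identifies the partitions $\alpha$ of $e$ with the partitions $\mu$ satisfying $|\mu|+l(\mu)\le e$. The corresponding term of $\Phi_e$ is $u^{|\mu|}y^{\delta(\mu)+1}$ if the inequality is strict, and $u^{|\mu|}y^{\delta(\mu)}$ otherwise. Let $\Phi=\sum_\mu u^{|\mu|}y^{\delta(\mu)+1}$, summed over all partitions including the empty one. Then
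$$\Phi_e\equiv\Phi+c_e(y)\,u^a \pmod{u^{a+1}},\qquad a=\lceil e/2\rceil,$$
for a polynomial $c_e$.

For $e=2a$, every $\mu$ of size $a$ occurs, with equality only for $\mu=(1^a)$. So $c_{2a}=y-y^2$. For $e=2a-1$, only $(1^a)$ is missing, so $c_{2a-1}(1)=-1$. Thus $c_{2a-1}$ and $c_{2a}$ are linearly independent.

Suppose two different multisets give the same product. After cancelling common factors, we may assume that they are disjoint and have the same size $r'\ge1$. Let $a$ be the least value of $\lceil e/2\rceil$ on their union. Modulo $u^{a+1}$, each product is
$$\Phi^{r'}+y^{r'-1}u^a\sum_{\lceil e_i/2\rceil=a}c_{e_i}.$$
By linear independence, the two multisets contain $2a-1$ equally often, and likewise $2a$. This contradicts their disjointness. ∎

The introduction of [P3] also states this criterion in terms of isomorphism of the Bernstein varieties $\prod_i\mathrm{Sym}^{e_i}\mathbb C^\times$. That version is not correct. Since $\mathrm{Sym}^e\mathbb C^\times\cong\mathbb C^{e-1}\times\mathbb C^\times$, the exponents $(2,2)$ and $(3,1)$ give isomorphic varieties. Their extended quotients have four and three components respectively.
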